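# Parametric estimation for the KPZ equation based on temporal and spatial increments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the three coefficients of the KPZ equation on the circle from one trajectory, observed at $M$ spatial points and $N\asymp M^2$ time points of a fixed time interval. Our estimators are built from second and third moments of triple increments on two grids. They are jointly asymptotically normal, with rate $\sqrt{MN}$ for the diffusivity and the noise level and rate $\sqrt N$ for the coefficient of the nonlinear term. We also show that the rate $\sqrt N$ cannot be improved at any value of the parameter.

## 1. Introduction

We consider the Kardar–Parisi–Zhang (KPZ) equation on the circle $\mathbb T=\mathbb R/\mathbb Z$:
$$
\partial_t h=\frac{\nu}{2}\,\partial_x^2h+\frac{\lambda}{2}\,(\partial_xh)^2+c+\sigma\xi,\qquad (t,x)\in[0,1]\times\mathbb T,\tag{1.1}
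$$
with initial condition $h_0$, where $\xi$ is a space-time white noise. The parameter $\theta=(\nu,\sigma^2,\lambda)\in(0,\infty)^2\times\mathbb R$ is unknown, and the velocity $c\in\mathbb R$ is a nuisance parameter.

Equation (1.1) was introduced in [21] and is the standard model of a randomly growing interface. The coupling constant $\lambda$ separates it from the linear Edwards–Wilkinson model. The solution is not differentiable, so the nonlinear term has to be renormalized; see Bertini and Giacomin [3] and Hairer [16]. Recovering the coefficients from measured profiles is an old problem in physics; see Lam and Sander [23], Giacometti and Rossi [11] and Maunuksela et al. [24]. Their procedures fit a discretized or coarse-grained equation and come without a proof of consistency for (1.1). Third cumulants were used as a signature of the nonlinearity by Krug et al. [22].

For a survey of statistical inference for SPDEs, see Cialenco [6]. For discrete observations, see Bibinger and Trabs [4] and Chong [5]. Hildebrandt and Trabs [18] estimated the diffusivity and the noise level of a linear equation at the rate $\sqrt{MN}$ from space-time increments. Tonaki et al. [28] treated two space dimensions by triple increments, which consist of one temporal and two spatial differences. They sampled at the parabolic ratio and combined two sampling scales.

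For nonlinear equations, the diffusivity has been estimated by Altmeyer et al. [2], Hildebrandt and Trabs [19] and Janák and Priola [20]. Reaction terms have been estimated in long time [19] or under small diffusivity (Gaudlitz and Reiß [10]). Recently, Acosta et al. [1] obtained strongly consistent estimators of the diffusivity in singular equations of Burgers type, with known noise level and without a rate. For the KPZ equation itself, the spatial quadratic variation (Foondun et al. [8]) and the temporal quartic variation (Das [7]) determine $\sigma^2/\nu$ and $\sigma^4/\nu$. Neither depends on $\lambda$. To our knowledge, it has been open whether $\lambda$ can be estimated consistently from discrete observations on a fixed time interval, and hence also at what rate.

In this paper, we settle this problem. We use the triple increments of [28], with both spatial differences taken in the same direction, and we consider their third moments as well as their second moments. On a grid of mesh $\delta=1/M$ the effective coupling is of order $\lambda\sqrt\delta$, and it produces a skewness of the same order. An average over $MN$ cells has an error of order $(MN)^{-1/2}$, which suggests the rate $\sqrt{MN\delta}=\sqrt N$ for $\lambda$. We prove a joint central limit theorem with this rate, and a matching lower bound at every parameter value.

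The nonlinear corrections are a priori much larger than $(MN)^{-1/2}$, so they cannot be discarded as a remainder. We cancel their mean by Richardson extrapolation between two grids. We control their fluctuations by an estimate in the spirit of the second-order Boltzmann–Gibbs principle of Gonçalves and Jara [12], based on the Itô trick of Gubinelli and Jara [14]. The lower bound uses coupling by a change of measure, a familiar tool in ergodic theory (see Hairer et al. [17]). Here the coupling forces two solutions with different $\lambda$ to agree at all grid points.

Section 2 states the main results, Section 3 gives an example, and Section 4 contains the proofs.

## 2. Main results

Let $h_0$ be continuous and independent of $\xi$. For $\lambda\ne0$, we work with the Cole–Hopf solution $h=(\nu/\lambda)\log Z+ct$, where $Z$ is the mild Itô solution of
$$
\partial_tZ=\frac\nu2\,\partial_x^2Z+\frac{\lambda\sigma}{\nu}Z\xi,\qquad Z(0)=e^{\lambda h_0/\nu}.
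$$
For $\lambda=0$, $h$ is the mild solution of (1.1). Other renormalizations only change $c$, which does not enter our estimators.

Put $a=\sigma^2/\nu$, and let $B$ be a standard Brownian bridge on $[0,1]$. We use the following conditions.

**[A1]** The law of $h_0-h_0(0)$ is absolutely continuous with respect to that of $\sqrt a\,B$.

**[A2]** $h_0$ has the law of $\sqrt a\,B$.

Condition [A2] is the stationary case. The next fact shows that [A1] holds whenever the equation has run for some time before it is observed. It belongs to the ergodic theory of (1.1), and we include a short proof.

**Proposition 2.1.** For every continuous initial condition and every $t_0>0$, the function $h(t_0,\cdot)$ satisfies [A1].

The data are $h(t_i,x_j)$, where
$$
t_i=i\Delta\quad(0\le i\le N),\qquad x_j=j\delta\quad(j\in\mathbb Z/M\mathbb Z),\qquad \Delta=1/N,\quad\delta=1/M.
$$
As in [18, 28], we assume $\delta/\sqrt\Delta\equiv r\in(0,\infty)$, that is, $N=r^2M^2$. All limits are taken as $M\to\infty$. We set
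$$
\tau=\frac{\nu}{r^2},\qquad \varepsilon=\frac{\lambda\sqrt{a\delta}}{\nu}.
$$

### 2.1. Moments of the triple increments

We define normalized second differences and triple increments by
$$
A_{i,j}(\ell)=\frac{h(t_i,x_{j+\ell})-2h(t_i,x_j)+h(t_i,x_{j-\ell})}{\sqrt\delta},\qquad
T_{i,j}(\ell,m)=A_{i+m,j}(\ell)-A_{i,j}(\ell).
$$
Let $\Lambda(y)=(1-|y|)_+$, and let $G$ be a standard normal variable. For $\tau>0$, put
$$
\psi(\tau)=\frac{16}{\pi}\int_{\mathbb R}\bigl(1-e^{-\tau p^2/2}\bigr)\frac{\sin^4(p/2)}{p^2}\,dp,\qquad
\gamma(\tau)=\operatorname{Var}\Lambda(\sqrt\tau G)-\operatorname{Var}\Lambda(3+\sqrt\tau G).
$$
Both functions are smooth. We have $\psi'>0$, and $\psi$ maps $(0,\infty)$ onto $(0,4)$. Lemma 4.5 shows that $\gamma>0$.

**Proposition 2.2.** Under [A2], $\mathbb E[A_{i,j}(1)^2]=2a$. Moreover, there are locally bounded functions $b_2,b_3$ such that, for $k=1,2$ and $\varepsilon_k=\sqrt k\,\varepsilon$,
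$$
\begin{aligned}
k^{-1}\,\mathbb E[T_{i,j}(k,k^2)^2]&=a\{\psi(\tau)+b_2(\tau)\varepsilon_k^2\}+O(\delta^2),\\
k^{-3/2}\,\mathbb E[T_{i,j}(3k,k^2)A_{i,j}(k)^2]&=a^{3/2}\{-2\gamma(\tau)\varepsilon_k+b_3(\tau)\varepsilon_k^3\}+O(\delta^2).
\end{aligned}
$$

### 2.2. Estimation of the coefficient parameters

Omitting the index $(i,j)$, we set
$$
Y^{(1)}=\tfrac12A(1)^2,\qquad Y^{(2)}=2T(1,1)^2-\tfrac12T(2,4)^2,\qquad Y^{(3)}=2T(3,1)A(1)^2-\tfrac14T(6,4)A(2)^2 .
$$
The weights cancel $b_2$ and $b_3$. Under [A2] we therefore have
$$
\mathbb EY^{(1)}=a,\qquad \mathbb EY^{(2)}=a\psi(\tau)+O(\delta^2),\qquad \mathbb EY^{(3)}=-2a^{3/2}\gamma(\tau)\varepsilon+O(\delta^2).\tag{2.1}
$$
Let $\bar Y_k$ be the average of $Y^{(k)}_{i,j}$ over $0\le i\le N-4$ and all $j$. The estimators are
$$
\hat\tau=\psi^{-1}\Bigl(\frac{\bar Y_2}{\bar Y_1}\Bigr),\qquad \hat\nu=r^2\hat\tau,\qquad \hat\sigma^2=\hat\nu\,\bar Y_1,\qquad
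\hat\lambda=-\frac{\hat\nu\,\bar Y_3}{2\gamma(\hat\tau)\,\bar Y_1^2\sqrt\delta}.
$$
They may be defined arbitrarily when $\bar Y_2/\bar Y_1\notin(0,4)$.

Let $P_t=e^{t\partial_x^2/2}$ be the heat semigroup on $\mathbb R$, and put $w_\ell=\mathbf 1_{(0,\ell]}-\mathbf 1_{(-\ell,0]}$. Let $\mathsf A$ be the centered Gaussian field indexed by $(i,j)\in\mathbb Z^2$ and $\ell$ with
$$
\mathbb E[\mathsf A_{i,j}(\ell)\mathsf A_{i',j'}(\ell')]=\int_{\mathbb R} w_\ell(x-j)\,(P_{|i-i'|\tau}w_{\ell'})(x-j')\,dx .
$$
Define $\mathsf Y^{(k)}$ as $Y^{(k)}$, with $\mathsf A$ in place of $A$ and Wick products in place of products. Put
$$
\Gamma_{kl}=\sum_{z\in\mathbb Z^2}\mathbb E\bigl[\mathsf Y_0^{(k)}\mathsf Y_z^{(l)}\bigr].
$$
These series converge absolutely and depend only on $\tau$, and $\Gamma_{13}=\Gamma_{23}=0$. With $\psi,\psi',\gamma$ evaluated at $\tau$, let
$$
J=\begin{pmatrix}-r^2\psi/\psi'&r^2/\psi'\\ \sigma^2-ar^2\psi/\psi'&ar^2/\psi'\end{pmatrix},\qquad
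\Sigma=\begin{pmatrix}J(\Gamma_{kl})_{k,l\le2}J^{\mathsf T}&0\\0&\dfrac{\nu^3\,\Gamma_{33}}{4\sigma^2\gamma^2}\end{pmatrix}.
$$

**Theorem 2.3.** Under [A1],
$$
\Bigl(\sqrt{MN}(\hat\nu-\nu),\ \sqrt{MN}(\hat\sigma^2-\sigma^2),\ \sqrt N(\hat\lambda-\lambda)\Bigr)\xrightarrow{d}N(0,\Sigma).
$$
Under [A2], the convergence is locally uniform in $\theta$.

**Remark 1.**

(i) The matrix $\Sigma$ is a continuous function of $(\nu,\sigma^2)$ and does not involve $\lambda$. The plug-in rule thus gives confidence intervals and a test of $\lambda=0$.

(ii) A subsequence of the estimators converges almost surely. Hence, under [A1], the laws of $h$ on $[0,1]\times\mathbb T$ are mutually singular for distinct $\theta$. In contrast, under [A2] the law of a single profile $h(t,\cdot)-h(t,0)$ does not depend on $\lambda$.

### 2.3. Lower bounds

Let $\mathbb P^M_\theta$ be the law of the data under [A2], with $c$ fixed.

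**Theorem 2.4.** For every $\theta=(\nu,\sigma^2,\lambda)$ there is a constant $C$ such that the following statements hold for all $\beta\in(0,1]$.

(i) Let $\theta_M=(\nu,\sigma^2,\lambda+\beta/\sqrt N)$. Then
$$
\limsup_{M\to\infty}d_{\mathrm{TV}}(\mathbb P^M_\theta,\mathbb P^M_{\theta_M})\le C\beta^{2/3}.
$$
Consequently, with the infimum taken over all estimators $\tilde\lambda$,
$$
\liminf_{M\to\infty}\ \inf_{\tilde\lambda}\ \max_{\theta'\in\{\theta,\theta_M\}}\mathbb P^M_{\theta'}\Bigl(\sqrt N\,|\tilde\lambda-\lambda(\theta')|\ge\frac\beta2\Bigr)\ge\frac12-C\beta^{2/3}.
$$

(ii) Suppose that $\lambda=0$, $\theta_M=(\nu_M,\sigma_M^2,0)$ and $|\theta_M-\theta|\le\beta/\sqrt{MN}$. Then $\limsup_{M\to\infty} d_{\mathrm{TV}}(\mathbb P^M_\theta,\mathbb P^M_{\theta_M})\le C\beta$.

**Remark 2.**

(i) In terms of the sample size $n=MN$, the minimax rate for $\lambda$ is $n^{-1/3}$ in every neighborhood of every $\theta$. Knowing $\nu$, $\sigma^2$ and $c$ does not improve it.

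(ii) The lower bound $n^{-1/2}$ for $(\nu,\sigma^2)$ is proved at $\lambda=0$ only. It gives minimax optimality over every open parameter set that meets $\{\lambda=0\}$. We do not claim that $\Sigma$ is the smallest possible asymptotic variance.

## 3. An example

The autocorrelation function of $w_1$ is $2\Lambda-\Lambda(\cdot-1)-\Lambda(\cdot+1)$. Therefore
$$
\psi(\tau)=4-4\,\mathbb E\Lambda(\sqrt\tau G)+4\,\mathbb E\Lambda(1+\sqrt\tau G),
$$
and both $\psi$ and $\gamma$ can be computed from the normal distribution function.

For $\nu=\sigma=r=1$ we find $\psi(1)\approx3.488$ and $\gamma(1)\approx0.113$. The vector $(\bar Y_1,\bar Y_2,\bar Y_3/\sqrt\delta)$ then converges in probability to approximately $(1,\,3.488,\,-0.227\lambda)$. The sign has a simple explanation. If $\lambda>0$, a locally rough part of the interface grows faster than its surroundings, and this lowers the second difference at that place. We do not report a simulation study.

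## 4. Proofs

We use the following notation.

1. $\|\cdot\|_p$ is the $L^p(\Omega)$ norm, $2\le p<\infty$.
2. The symbol $\lesssim$ hides constants that are independent of $M$ and locally uniform in $\theta$.
3. $p_t$ is the kernel of $P_t$, and $D_\ell f(x)=f(x+\ell)-2f(x)+f(x-\ell)$.
4. A *bridge* is a standard Brownian bridge of length $M$, extended periodically. Its derivative is a white noise on $\mathbb T_M=\mathbb R/M\mathbb Z$ with the zero mode removed.

We rescale the solution by
$$
H(t,x)=(a\delta)^{-1/2}\bigl\{h(\delta^2t/\nu,\delta x)-c\delta^2t/\nu\bigr\}.
$$
Then $A_{i,j}(\ell)=\sqrt a\,D_\ell H(i\tau,j)$. With a new white noise $\xi$, and with $Z$ now denoting the rescaled solution,
$$
H=\varepsilon^{-1}\log Z,\qquad \partial_tZ=\tfrac12\partial_x^2Z+\varepsilon Z\xi\quad\text{on }\mathbb T_M.\tag{4.1}
$$
Note that $\varepsilon^2M=\lambda^2a/\nu^2$ is constant. All estimates below are uniform over pairs $(\varepsilon,M)$ with $M$ large and $\varepsilon^2M$ bounded. Only the sums over $j$ require $M$ to be an integer.

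Under [A2], $f=H(0,\cdot)$ is a bridge. The chaos expansion of (4.1) reads
$$
Z(t,x)=\int_{\mathbb R}p_t(x-y)\Psi(t,x,y)e^{\varepsilon f(y)}dy,\qquad \Psi=1+\sum_{k\ge1}\varepsilon^k\Psi_k\ge0.\tag{4.2}
$$
Here $\Psi_k$ is a $k$-fold Itô integral against the periodically extended noise. Its integrand is the joint density of the positions, at times $s_1<\dots<s_k$, of a Brownian motion pinned at $(0,y)$ and $(t,x)$. We write $Q_{t,x}$ for the probability measure in $y$ whose density is proportional to the integrand in (4.2).

We rely on three known facts.

**(F1)** If $H(0,\cdot)$ is a bridge, then $H(t,\cdot)-H(t,0)$ is a bridge for every $t$ (Funaki and Quastel [9]). In particular, $D_\ell H(t,x)\sim N(0,2\ell)$.

**(F2)** The solution of (4.1) on the unit circle with $Z(0)=1$ has finite positive and negative moments of all orders (Mueller and Nualart [25]; for the circle, see Gu and Komorowski [13]).

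These moments are bounded for bounded time and coupling, by Jensen's inequality. Indeed, $Z(t,x)$ has the law of the total mass of the solution started from a Dirac mass, which is a martingale in $t$, and lowering the coupling amounts to taking a conditional expectation. Starting from $e^{\varepsilon f}$ changes $Z$ by a factor between $e^{\pm|\varepsilon|\sup|f|}$, and $|\varepsilon|\sup|f|$ has uniformly Gaussian tails. Hence, under [A2],
$$
\|Z(t,x)\|_p+\|Z(t,x)^{-1}\|_p\lesssim1\qquad\text{for }t\lesssim M^2.\tag{4.3}
$$

**(F3)** Let $u_t=\partial_xH(t,\cdot)$ under [A2]. For a centered functional $F=\sum_{k\ge1}I_k(f_k)$ of $u_0$, put
$$
\|F\|_{-1}^2=\sum_{k\ge1}k!\sum_{p_1,\dots,p_k}\frac{|\hat f_k(p_1,\dots,p_k)|^2}{p_1^2+\dots+p_k^2}.
$$
The Fourier coefficients refer to the basis $e_p(x)=M^{-1/2}e^{\mathrm ipx}$, $p\in(2\pi/M)\mathbb Z\setminus\{0\}$. For every square-integrable family $(F_s)$ of such functionals,
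$$
\mathbb E\Bigl[\Bigl(\int_0^tF_s(u_s)\,ds\Bigr)^2\Bigr]\le C\int_0^t\|F_s\|_{-1}^2\,ds,\tag{4.4}
$$
where $C$ is an absolute constant.

This is the Itô trick for energy solutions; see [14] and Gubinelli and Perkowski [15, Sections 2.3 and 3], where energy solutions are also identified with Cole–Hopf solutions. It follows from a forward–backward martingale decomposition that holds on every time interval. Adding these decompositions gives (4.4) for step functions $s\mapsto F_s$, and the general case follows by density.

### 4.1. Proofs of Propositions 2.1 and 2.2 and Theorem 2.3

**Proof of Proposition 2.1.** Let $\lambda\ne0$. Let $Z$ correspond to the given initial condition and $\tilde Z$ to [A2], with the same noise. The process $Z'=(1-t/t_0)\tilde Z+(t/t_0)Z$ starts from $\tilde Z(0)$ and ends at $Z(t_0)$. It solves the same equation with $\xi+g$ in place of $\xi$, where $g$ is a constant multiple of $(Z-\tilde Z)/Z'$.

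The function $g$ is continuous and hence almost surely bounded. By Lemma 4.4, the law of $Z(t_0)$ is absolutely continuous with respect to that of $\tilde Z(t_0)$, and (F1) gives the claim. For $\lambda=0$, interpolate the solutions $h$ instead. ∎

**Proof of Proposition 2.2.** The first identity follows from (F1). The field $2^{-1/2}H(4t,2x)$ solves (4.1) with parameters $(\sqrt2\varepsilon,M/2)$, so it suffices to treat $k=1$. Put $\mathcal A=D_1f(0)$ and
$$
m_2(\varepsilon)=\mathbb E\bigl[(D_1H(\tau,0)-\mathcal A)^2\bigr],\qquad m_3(\varepsilon)=\mathbb E\bigl[(D_3H(\tau,0)-D_3f(0))\,\mathcal A^2\bigr].
$$
Changing the signs of $f$, $\xi$ and $\varepsilon$ changes the sign of $H$. Thus $m_2$ is even and $m_3$ is odd. Taylor's formula and Lemma 4.1(2) give
$$
m_2=c_0+c_2\varepsilon^2+O(\varepsilon^4),\qquad m_3=c_1\varepsilon+c_3\varepsilon^3+O(\varepsilon^4),
$$
where the coefficients $c_j=c_j(M)$ depend on $\tau$ and $M$.

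By (4.2), each $c_j(M)$ is a finite linear combination of integrals
$$
\int\mathbb E\Bigl[\prod_l\Psi_{k_l}(\tau,x_l,y_l)\Bigr]\,\mathbb E\Bigl[\prod_lf(y_l)^{n_l}\Bigr]\prod_lp_{t_l}(x_l-y_l)\,dy_l .
$$
Here $|x_l|\le3$ and $t_l\in\{0,\tau\}$, and a factor with $t_l=0$ stands for a point mass and has $k_l=0$.

The covariance of $f(y)$ and $f(y')$ differs from that of a two-sided Brownian motion by $O((|y|+|y'|)^2/M)$. Wick's formula and Lemma 4.1(1) therefore yield $c_j(M)=c_j(\infty)+O(1/M)$. We take $b_j=c_j(\infty)$ for $j=2,3$. Since $\varepsilon^2\lesssim1/M$, the resulting errors are $O(M^{-2})$.

We need $c_0$ and $c_1$ more precisely. Write $w_1^{\mathrm{per}}$ for the $M$-periodization of $w_1$. As $\mathcal A=\int w_1f'$ and $\int w_1=0$, Plancherel's identity gives
$$
c_0=4-2\int w_1\,P_\tau w_1^{\mathrm{per}}=\psi(\tau)+O(e^{-M}).
$$
For $c_1$, write $Z=1+\varepsilon U_1+\varepsilon^2U_2+\cdots$, so that $\partial_\varepsilon H|_{\varepsilon=0}=U_2-U_1^2/2$. By (4.2), the conditional mean of this variable given $f$, at $(\tau,x)$, is $\omega(x)/2$ plus a constant, where
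$$
\omega(x)=P_\tau(f^2)(x)-(P_\tau f(x))^2=\frac12\iint(f(y)-f(y'))^2p_\tau(x-y)p_\tau(x-y')\,dy\,dy' .
$$
The mean of $\omega(x)$ does not depend on $x$, and $\mathbb E[\mathcal Af(y)]=1-\Lambda^{\mathrm{per}}(y)$. Wick's formula gives
$$
\operatorname{Cov}(\mathcal A^2,\omega(x))=2\operatorname{Var}\Lambda^{\mathrm{per}}(x+\sqrt\tau G).
$$
Applying $\frac12D_3$ at $x=0$, we obtain $c_1=-2\gamma(\tau)+O(e^{-M})$. ∎

**Proof of Theorem 2.3.** We assume [A2] until Step 5. Let $X$ be the solution of $\partial_tX=\frac12\partial_x^2X+\xi$ on $\mathbb T_M$, driven by the same noise as $H$ and started from an independent bridge. Let $(\mathcal F_t)$ be the filtration generated by the two initial conditions and the noise.

For $z=(i,j)$, let $\Phi_z(H)$ be a fixed polynomial in the variables $D_\ell H((i+m)\tau,j)$, where $1\le\ell\le6$ and $0\le m\le4$. Each $Y^{(k)}$ has this form. The main task is to prove
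$$
\Bigl\|\sum_z\bigl\{\Phi_z(H)-\mathbb E\Phi_z(H)-\Phi_z(X)+\mathbb E\Phi_z(X)\bigr\}\Bigr\|_2=o(\sqrt{MN}).\tag{4.5}
$$
By (F1), the summands are bounded in every $L^p$. The terms with $i<M^{1/4}$ contribute $O(M^{5/4})=o(\sqrt{MN})$, so we omit them in Steps 1–3.

For $0\le t\lesssim M^2$ and $|j|\le M/2$, we have
$$
\mathbb E[D_\ell X(t,j)D_{\ell'}X(0,0)]=\sum_{n\in\mathbb Z}\int w_{\ell'}(x)\,(P_tw_\ell)(x-j-nM)\,dx
=O\Bigl((1+t)^{-3/2}e^{-|j|/\sqrt{1+t}}\Bigr).\tag{4.6}
$$
The bound holds because each of the two functions $w$ has integral zero and so contributes one derivative of the heat kernel.

**Step 1:** We show that $\Xi_z=\Phi_z(H)-\Phi_z(X)$ satisfies $\alpha_M:=\sup_z\|\Xi_z\|_2\to0$.

Fix $s>0$ and let $t\ge s$. By Lemma 4.1(2) and (F1),
$$
H(t)-X(t)=P_s\bigl(H(t-s)-X(t-s)\bigr)+O_s(|\varepsilon|)
$$
in $L^p$, uniformly in space. By (4.6), the second differences of $P_sH(t-s)$ and of $P_sX(t-s)$ are Gaussian with variance $O(s^{-3/2})$. Apply Hölder's inequality, let $M\to\infty$, and then let $s\to\infty$.

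**Step 2:** Fix an integer $L\ge1$. For $\vartheta\in(0,1]$, put $s_i=(i-L-\vartheta)\tau$. The summand in (4.5) equals $\Xi_z^\circ+\Pi_z(H)-\Pi_z(X)$, where
$$
\Xi_z^\circ=\Xi_z-\mathbb E[\Xi_z\mid\mathcal F_{s_i}],\qquad \Pi_z(H)=\mathbb E[\Phi_z(H)\mid\mathcal F_{s_i}]-\mathbb E\Phi_z(H).
$$
We show that $\|\sum_z\Xi_z^\circ\|_2^2=o(MN)$ uniformly in $\vartheta$.

Let $z'=(i',j')$ with $i'\ge i$. If $i'\ge i+L+5$, then $\Xi_z^\circ$ is $\mathcal F_{s_{i'}}$-measurable, and so $\mathbb E[\Xi_z^\circ\Xi_{z'}^\circ]=0$.

Otherwise, let $d$ be the distance between $j$ and $j'$ on $\mathbb T_M$. Let $\mathcal G$ be generated by $\mathcal F_{s_{i'}}$ and the later noise on the arc of radius $d/3$ around $j$. Define $\mathcal G'$ in the same way around $j'$. Lemma 4.1(4), applied to $H$ and $X$ from the times $s_i$ and $s_{i'}$, gives
$$
\|\Xi_z^\circ-\mathbb E[\Xi_z^\circ\mid\mathcal G]\|_2+\|\Xi_{z'}^\circ-\mathbb E[\Xi_{z'}^\circ\mid\mathcal G']\|_2\le C_Le^{-d/6}.
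$$
Given $\mathcal F_{s_{i'}}$, the two conditional expectations are independent and the second has mean zero. Hence $|\mathbb E[\Xi_z^\circ\Xi_{z'}^\circ]|\le C_L\min(\alpha_M^2,e^{-d/6})$. Summation over $z,z'$ and Step 1 prove the claim.

**Step 3:** We average the decomposition of Step 2 over $\vartheta\in(0,1]$. As $i$ and $\vartheta$ vary, $s_i$ runs once through an interval $I$ of length at most $N\tau$. By the Markov property,
$$
\int_0^1\sum_z\Pi_z(H)\,d\vartheta=\frac1\tau\int_IF_s(u_s)\,ds,
$$
where each $F_s$ is a functional of the form treated in Lemma 4.3. That lemma and (4.4) bound the second moment of this integral by $CN(M/L+C_L)$, with $C$ independent of $L$. The same bound holds for $X$.

Divide by $MN$, let $M\to\infty$, and then let $L\to\infty$. This proves (4.5).

**Step 4:** We prove the central limit theorem for $X$. Let $Y^{(k)}_z(X)$ be formed with $D_\ell X(i\tau,j)$ in place of $A_{i,j}(\ell)$.

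For $k=1,2$, the centered variable $Y_z^{(k)}(X)-\mathbb EY_z^{(k)}(X)$ is the corresponding Wick polynomial. The variable $Y^{(3)}_z(X)$ differs from its Wick version by a linear combination of second differences, and these sum to zero over $j$. The three centered sums therefore lie in the Wiener chaoses of orders $2$, $2$ and $3$.

By (4.6), the underlying covariances converge to those of $\mathsf A$. They are dominated by a multiple of
$$
\varrho(i,j)=(1+|i|)^{-3/2}\exp\bigl(-c_*|j|/\sqrt{1+|i|}\bigr)
$$
for some $c_*>0$, and $\varrho\in\ell^{4/3}(\mathbb Z^2)\subset\ell^2(\mathbb Z^2)$. By dominated convergence, the covariance matrix of the three sums, each divided by $\sqrt{MN}$, converges to $\Gamma$.

By Young's inequality, every nontrivial contraction of their kernels has squared norm at most a constant times
$$
\frac1{(MN)^2}\sum_{z_1,\dots,z_4}\varrho(z_1-z_2)\varrho(z_2-z_3)\varrho(z_3-z_4)\varrho(z_4-z_1)\lesssim\frac{\|\varrho\|_{\ell^{4/3}}^4}{MN}.
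$$
A vector of multiple Wiener integrals of fixed orders is asymptotically normal if its covariance converges and these contractions vanish in the limit (the Nualart–Peccati and Peccati–Tudor theorems; see [26, Chapters 5 and 6]). Thus the limit is $N(0,\Gamma)$.

**Step 5:** Define $\mathsf e=(\mathsf e_1,\mathsf e_2,\mathsf e_3)$ by
$$
\bar Y_1=a(1+\mathsf e_1),\qquad \bar Y_2=a(\psi(\tau)+\mathsf e_2),\qquad \bar Y_3=a^{3/2}(-2\gamma(\tau)\varepsilon+\mathsf e_3).
$$
Since $\sqrt{MN}\,\delta^2\to0$, it follows from (2.1) and (4.5) that $\sqrt{MN}\,\mathsf e$ differs from the vector in Step 4 by $o_p(1)$.

This remains true under [A1]. Indeed, passing to [A1] is an absolutely continuous change of the law of $h_0-h_0(0)$ that does not depend on $M$. It preserves convergence in probability and leaves the law of $X$ unchanged. Hence $\sqrt{MN}\,\mathsf e\xrightarrow{d}N(0,\Gamma)$.

The delta method gives
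$$
(\hat\nu-\nu,\ \hat\sigma^2-\sigma^2)^{\mathsf T}=J(\mathsf e_1,\mathsf e_2)^{\mathsf T}+o_p((MN)^{-1/2}).
$$
Since $\gamma(\tau)>0$, we also have
$$
\hat\lambda=\bigl(1+O_p((MN)^{-1/2})\bigr)\Bigl(\lambda-\frac{\nu\sqrt M}{2\gamma(\tau)\sqrt a}\,\mathsf e_3\Bigr).
$$
This proves the limit theorem. Under [A2], the whole argument applies along any convergent sequence of parameters, which gives the local uniformity. ∎

### 4.2. Proof of Theorem 2.4

(i) Let $\varepsilon$ and $\varepsilon'$ be the rescaled couplings for $\theta$ and $\theta_M$, and put $\kappa=\varepsilon'-\varepsilon$. Then $\kappa^2MN=\beta^2\sigma^2/\nu^3$, and $\varepsilon'\ne0$ for large $M$.

Let $H$ be the solution with coupling $\varepsilon$, and put $\tilde Z=e^{\varepsilon'H}$. We add a small adapted drift to the noise in the equation with coupling $\varepsilon'$, so that its solution equals $\tilde Z$ at every grid point.

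Let $\mathcal S_{s,t}$ be the solution operator of (4.1) with coupling $\varepsilon'$. It is linear and order preserving. For an $\mathcal F_s$-measurable function $\phi$ and $t-s\le\tau$, Minkowski's inequality and Lemma 4.1(1) give
$$
\|\mathcal S_{s,t}\phi(x)\|_p\le\bigl(1+C(t-s)^{1/4}\bigr)\,P_{t-s}\bigl(\|\phi(\cdot)\|_p\bigr)(x).\tag{4.7}
$$

**Step 1:** We estimate the error made over short time intervals. Fix $0\le i<N$, which we suppress in the notation. For $l\ge0$, put $s_l=(i+1-4^{-l})\tau$ and
$$
\begin{aligned}
Z_l(t)&=\mathcal S_{s_l,t}\tilde Z(s_l),\qquad s_l\le t\le s_{l+1},\\
R_l&=H(s_{l+1})-\frac1{\varepsilon'}\log Z_l(s_{l+1}),\\
E_l&=\tilde Z(s_{l+1})-Z_l(s_{l+1}).
\end{aligned}
$$
The variables $\tilde Z^{\pm1}$ are bounded in every $L^p$. For $\lambda\ne0$ this follows from (4.3) and $\varepsilon'/\varepsilon\to1$. For $\lambda=0$ it holds because $\varepsilon'H$ is Gaussian with bounded variance. By (F1) and (4.3), the same is then true of $Z_l^{\pm1}$.

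The function $R_l$ compares two solutions with couplings $\varepsilon$ and $\varepsilon'$, started from the same bridge and run for a time of order $4^{-l}$. Lemma 4.1(2) yields
$$
\|R_l(x)\|_p\lesssim|\kappa|2^{-l},\qquad \|E_l(x)\|_p\lesssim|\varepsilon'\kappa|2^{-l}.\tag{4.8}
$$
By (F1), we also have $\|R_l(x)-R_l(y)\|_8\lesssim|x-y|^{1/2}$. Together with (4.8), this gives
$$
\|R_l(x)-R_l(y)\|_8\lesssim(|\kappa|2^{-l})^{1/2}|x-y|^{1/4}.
$$
Applying Kolmogorov's criterion on each unit interval, we find that $R_*=\max_i\sum_l\sup_x|R_l(x)|$ satisfies
$$
\|R_*\|_8\lesssim(MN)^{1/8}|\kappa|^{1/2}\to0.\tag{4.9}
$$

**Step 2:** We construct the controlled solution $Z'$, starting from $Z'(0)=\tilde Z(0)$. Let
$$
I_l=\{x\in\mathbb T_M:\operatorname{dist}(x,\mathbb Z)\le2^{-l/2}\},
$$
so that $I_0=\mathbb T_M$. Given $Z'(s_l)$, put $d_l=\tilde Z(s_l)-Z'(s_l)$ and
$$
Z'(t)=\mathcal S_{s_l,t}\Bigl[Z'(s_l)+\frac{t-s_l}{s_{l+1}-s_l}\mathbf 1_{I_l}d_l\Bigr],\qquad s_l\le t\le s_{l+1}.\tag{4.10}
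$$
Then $\partial_tZ'=\frac12\partial_x^2Z'+\varepsilon'Z'\xi+S$, with the adapted source
$$
S(t)=(s_{l+1}-s_l)^{-1}\mathcal S_{s_l,t}(\mathbf 1_{I_l}d_l).
$$
The discrepancies satisfy
$$
d_{l+1}=E_l+\mathcal S_{s_l,s_{l+1}}(\mathbf 1_{I_l^c}d_l),\qquad d_1=E_0 .
$$
Since $\prod_l(1+C2^{-l/2})<\infty$, the bounds (4.7) and (4.8) give $\sup_x\|d_l(x)\|_p\lesssim|\varepsilon'\kappa|$ for $l\ge1$. This bound does not depend on $d_0$.

The sets $I_{l+1}$ and $I_l^c$ are at a distance of order at least $2^{-l/2}$, whereas $s_{l+1}-s_l\asymp4^{-l}$. The heat kernel therefore carries a mass of at most $Ce^{-c_*2^l}$ from one to the other. It follows that
$$
\sup_{x\in I_l}\|d_l(x)\|_p\lesssim|\varepsilon'\kappa|2^{-l},\qquad l\ge1.\tag{4.11}
$$
Suppose inductively that (4.11) also holds for $l=0$; for $i=0$ we have $d_0=0$. By (4.7), $\|S(t,x)\|_p\lesssim2^l|\varepsilon'\kappa|P_{t-s_l}\mathbf 1_{I_l}(x)$. Hence
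$$
\int_{s_l}^{s_{l+1}}\!\!\int_{\mathbb T_M}\|S(t,x)\|_p^2\,dx\,dt\lesssim|\varepsilon'\kappa|^2|I_l|\lesssim|\varepsilon'\kappa|^2M2^{-l/2}.\tag{4.12}
$$
These bounds are summable in $l$. Thus $Z'$ solves a linear equation with a square-integrable source, and it extends continuously to the time $(i+1)\tau$.

The initial discrepancy on the next interval is $\lim_ld_l$. It is $O(|\varepsilon'\kappa|)$ in $L^p$, with a constant independent of $i$, which closes the induction. Every integer belongs to all the sets $I_l$, so (4.11) gives
$$
Z'(i\tau,j)=\tilde Z(i\tau,j)\quad\text{almost surely, for all }i,j.\tag{4.13}
$$

**Step 3:** We bound the cost of the control. Put $\mu_l=\min\{1,\inf_xZ'(s_l,x)/\tilde Z(s_l,x)\}$. The function in brackets in (4.10) is at least $\mu_l\tilde Z(s_l)$. Therefore $Z'\ge\mu_lZ_l$ on $[s_l,s_{l+1}]$, and
$$
\mu_{l+1}\ge\mu_l\exp(-|\varepsilon'|\sup|R_l|).
$$
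Moreover, $Z'(s_1)=Z_0(s_1)$, so $\mu_1\ge\exp(-|\varepsilon'|\sup|R_0|)$ whatever the value of $\mu_0$. It follows that $\mu_l\ge e^{-|\varepsilon'|R_*}$ for all $i$ and all $l\ge1$. Passing to the limit in the preceding time interval gives the same bound for $l=0$.

In particular $Z'>0$, and $Z'$ solves (4.1) with coupling $\varepsilon'$ and noise $\xi+g$, where $g=S/(\varepsilon'Z')$. We have
$$
\iint g^2\le e^{2|\varepsilon'|R_*}\mathcal E,\qquad \mathcal E=\sum_{i,l}\int_{s_l}^{s_{l+1}}\!\!\int_{\mathbb T_M}\frac{S^2}{(\varepsilon'Z_l)^2}.
$$
By (4.12) with $p=4$ and the Cauchy–Schwarz inequality, $\mathbb E\mathcal E\lesssim\kappa^2MN\lesssim\beta^2$.

By (4.13), the data under $\theta$ are obtained from $Z'$ by the same map that produces the data under $\theta_M$ from the uncontrolled solution. Lemma 4.4 and (4.9) now give, for every $K>0$,
$$
d_{\mathrm{TV}}(\mathbb P^M_\theta,\mathbb P^M_{\theta_M})\le\frac{\sqrt K}2+\frac{C\beta^2}K+o(1).
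$$
Choose $K=\beta^{4/3}$. The bound for estimators is Le Cam's two-point inequality [29, Theorem 2.2].

(ii) For $\lambda=0$, we can write $h(t,x)=\tilde X(t,x)-\tilde X(0,0)+\sigma W_t+ct$. Here $W$ is a Brownian motion, and $\tilde X$ is an independent stationary Gaussian field. Its Fourier mode of frequency $p\in2\pi\mathbb Z\setminus\{0\}$ has temporal spectral density proportional to $\sigma^2/(\omega^2+\nu^2p^4/4)$.

Passing from $\theta$ to $\theta_M$ therefore multiplies the variance of every linear combination of the data by $1+O(|\theta_M-\theta|)$, uniformly. The means do not change. The Kullback–Leibler divergence between the two Gaussian laws is thus $O(MN|\theta_M-\theta|^2)$, and Pinsker's inequality concludes the proof. ∎

### 4.3. Auxiliary results for the local expansion

**Lemma 4.1.** Let $f$ be a bridge, $0<t\le t_*$ and $|x|\le6$. The following estimates hold with constants that may depend on $t_*$, $p$, $k$ and $j$.

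1. For all endpoints, $\|\Psi-1\|_p\lesssim t^{1/4}$ and $\|\Psi_k\|_p\lesssim1$. Let $\Psi_k^\infty$ be defined with a white noise on $\mathbb R$ that agrees with $\xi$ on $[-M/2,M/2]$. Then $\|(\Psi_k-\Psi_k^\infty)(t,x,y)\|_p\lesssim e^{|y|/2-M/4}$.
2. $H(t,x)$ is smooth in $\varepsilon$ as an element of $L^p$, and at $\varepsilon=0$ it is the solution of the linear equation. Moreover, $\|\partial_\varepsilon^jH(t,x)\|_p\lesssim1$ and $\|\partial_\varepsilon H(t,0)\|_p\lesssim t^{1/2}$.
3. If $|q(y)|\le e^{2|y|}$, then $\|Q_{t,x}(q)-P_tq(x)\|_p\lesssim|\varepsilon|$.
4. Let $\rho\le M/2$. Define $H^*$ as $H$, with the noise outside the arc $[-\rho,\rho]$ replaced by an independent copy. Then $\|H(t,x)-H^*(t,x)\|_p\lesssim e^{-\rho/2}$.

*Proof.* Put $s_0=0$ and $s_{k+1}=t$. The density $\pi$ that defines $\Psi_k$ is a product of Gaussian transition densities with variances
$$
v_l=\frac{(s_l-s_{l-1})(t-s_l)}{t-s_{l-1}},\qquad 1\le l\le k.
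$$
The periodization of the $l$-th factor is bounded by $Cv_l^{-1/2}$, whatever its mean. Summing over one variable at a time, starting with the last, we get
$$
\sup\pi^{\mathrm{per}}\le C^kt^{1/2}\prod_{l=1}^{k+1}(s_l-s_{l-1})^{-1/2}.
$$
For every set $\mathcal B\subset\mathbb R^k$,
$$
\int_{\mathbb T_M^k}\bigl((\pi\mathbf 1_{\mathcal B})^{\mathrm{per}}\bigr)^2\le\sup\pi^{\mathrm{per}}\int_{\mathcal B}\pi.
$$
Take $\mathcal B=\mathbb R^k$, integrate over the times by Dirichlet's formula, and apply hypercontractivity. This gives
$$
\|\Psi_k\|_p\le C^kt^{k/4}(k!)^{-1/4},\tag{4.14}
$$
where $C$ does not depend on $k$.

Next take $\mathcal B=\mathbb R^k\setminus[-\rho,\rho]^k$. The pinned Brownian motion leaves $[-\rho,\rho]$ with probability at most $Ce^{|y|-\rho}$. The corresponding part of $\Psi_k$ thus satisfies (4.14) with the extra factor $Ce^{(|y|-\rho)/2}$. The remaining part involves only the noise on $[-\rho,\rho]$. The same estimates hold on $\mathbb R$, and (1) follows with $\rho=M/2$.

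Since $\operatorname{Var}f(y)\le|y|$, it follows from (4.2) and (4.14) that
$$
\|\partial_\varepsilon^jZ(t,x)\|_p\lesssim\int p_t(x-y)\bigl(t^{1/4}+|y|^{1/2}\bigr)^je^{C|y|}\,dy .
$$
The right-hand side is $O(1)$, and it is $O(t^{j/4})$ when $x=0$. By (4.3), $\partial_\varepsilon^j\log Z$ obeys the same bounds for $j\ge1$. As $Z=1$ at $\varepsilon=0$,
$$
H=\int_0^1(\partial_\varepsilon\log Z)\big|_{\vartheta\varepsilon}\,d\vartheta,
$$
and (2) follows.

Inserting $q(y)$ in (4.2) gives $Z\,Q_{t,x}(q)=P_tq(x)+O(|\varepsilon|)$ in $L^p$. Together with $Z=1+O(|\varepsilon|)$ and (4.3), this proves (3).

Finally, the estimate for $\mathbb R^k\setminus[-\rho,\rho]^k$ gives $\|Z-Z^*\|_p\lesssim|\varepsilon|e^{-\rho/2}$. We have
$$
|H-H^*|\le|\varepsilon|^{-1}|Z-Z^*|\bigl(Z^{-1}+(Z^*)^{-1}\bigr),
$$
so (4.3) proves (4). The case $\varepsilon=0$ follows by continuity. ∎

### 4.4. Auxiliary results for additive functionals

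Let $u=f'$. We write $\mathsf D_g$ for the Malliavin derivative with respect to $u$ in a periodic direction $g$ of mean zero.

**Lemma 4.2.** Let $V(u)$ be twice Malliavin differentiable in $L^2$. Suppose that there are random kernels $V'$ and $V''$ such that
$$
\mathsf D_gV=\int_{\mathbb R}V'(v)g(v)\,dv,\qquad \mathsf D_g\mathsf D_{g'}V=\iint_{\mathbb R^2}V''(v,v')g(v)g'(v')\,dv\,dv',
$$
and that
$$
\sup_v\sum_{j\in\mathbb Z}\|V'(v+j)\|_2\le K,\qquad \iint(1+|v|+|v'|)\|V''(v,v')\|_2\,dv\,dv'\le K .
$$
Put $\mathsf B=\iint V''$ and $F=\sum_{j=0}^{M-1}\{V(u(\cdot+j))-\mathbb EV\}$. Then, with an absolute constant $C$,
$$
\|F\|_{-1}^2\le C\bigl(MK^2+M^2\|\mathsf B\|_2^2\bigr).
$$

*Proof.* The terms of $\|F\|_{-1}^2$ with $\sum_lp_l^2>1$ add up to at most $\operatorname{Var}F$. By the Gaussian Poincaré inequality, $\operatorname{Var}F\le MK^2$.

Since $F$ is invariant under integer shifts, its first chaos involves only the frequencies $p\in2\pi\mathbb Z\setminus\{0\}$. All remaining terms therefore have $k\ge2$. The identity
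$$
\mathbb E|\mathsf D_{e_p}\mathsf D_{e_q}F|^2=\sum_{k\ge2}k!\,k(k-1)\sum_{p_3,\dots,p_k}|\hat f_k(p,q,p_3,\dots,p_k)|^2
$$
shows that they add up to at most
$$
\sum_{0<|p|,|q|\le1}\frac{\mathbb E|\mathsf D_{e_p}\mathsf D_{e_q}F|^2}{p^2+q^2}.\tag{4.15}
$$
Let $V_j''$ and $\mathsf B_j$ denote $V''$ and $\mathsf B$ evaluated at $u(\cdot+j)$. Then
$$
\mathsf D_{e_p}\mathsf D_{e_q}F=\frac1M\sum_je^{\mathrm i(p+q)j}\Bigl\{\mathsf B_j+\iint\bigl(e^{\mathrm i(pv+qv')}-1\bigr)V_j''(v,v')\,dv\,dv'\Bigr\}.
$$
For identically distributed variables $C_j$ and fixed $p$, Parseval's identity on $\mathbb Z/M\mathbb Z$ gives
$$
\sum_{|q|\le1}\mathbb E\Bigl|\frac1M\sum_je^{\mathrm i(p+q)j}C_j\Bigr|^2\le\|C_0\|_2^2 .\tag{4.16}
$$
The term with $\mathsf B_j$ thus contributes to (4.15) at most a constant times $\|\mathsf B\|_2^2\sum_pp^{-2}=M^2\|\mathsf B\|_2^2/12$.

For the other term, note that $|e^{\mathrm i(pv+qv')}-1|^2\le(p^2+q^2)(|v|+|v'|)^2$. Apply Minkowski's inequality in $(v,v')$, and then (4.16) for each of the at most $M$ values of $p$. The resulting contribution is $O(MK^2)$. ∎

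**Lemma 4.3.** Let $\zeta$ be a vector of finitely many variables $D_\ell H(t,0)$ with $1\le\ell\le6$ and $L\tau\le t\le(L+5)\tau$, and let $\varphi$ be a polynomial. Put $V(u)=\mathbb E[\varphi(\zeta)\mid f]$, and define $F$ as in Lemma 4.2. Then, for large $M$,
$$
\|F\|_{-1}^2\le CM/L+C_L,
$$
where $C$ does not depend on $L$.

*Proof.* Let $\chi_v(y)=\mathbf 1_{\{0<v\le y\}}-\mathbf 1_{\{y<v\le0\}}$. A perturbation $g$ of $u$ changes $f(y)$ by $\int\chi_v(y)g(v)\,dv$. By (4.2), (4.3) and the chain rule, $H(t,x)$ is smooth in the Malliavin sense, with kernels
$$
H'(v)=Q_{t,x}(\chi_v),\qquad H''(v,v')=\varepsilon\operatorname{Cov}_{Q_{t,x}}(\chi_v,\chi_{v'}).
$$
Consequently,
$$
\begin{aligned}
V'(v)&=\mathbb E[\nabla\varphi(\zeta)\cdot\zeta'(v)\mid f],\\
V''(v,v')&=\mathbb E[\nabla^2\varphi(\zeta)(\zeta'(v),\zeta'(v'))+\nabla\varphi(\zeta)\cdot\zeta''(v,v')\mid f].
\end{aligned}\tag{4.17}
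$$
We indicate the value at $\varepsilon=0$ by a subscript $0$, and apply Lemma 4.2 to $V_0$ and to $V-V_0$.

At $\varepsilon=0$ we have $\zeta_0''=0$, and the components of $\zeta_0'$ are the functions $P_tw_\ell$. These have integral zero and satisfy $|P_tw_\ell(v)|\lesssim t^{-1}e^{-|v|/\sqrt t}$. By (F1), the moments of $\zeta_0$ are bounded independently of $L$. Hence $V_0$ has $\mathsf B=0$ and $K\lesssim L^{-1/2}$, and it contributes $O(M/L)$.

In the rest of the proof, constants may depend on $L$. Since $|\chi_v(y)|\le e^{|y|-|v|}$, Lemma 4.1(2) and (3) give
$$
\|\zeta-\zeta_0\|_p\lesssim|\varepsilon|,\qquad \|\zeta'(v)-\zeta_0'(v)\|_p\lesssim|\varepsilon|e^{-|v|},\qquad \|\zeta''(v,v')\|_p\lesssim|\varepsilon|e^{-|v|-|v'|}.
$$
By (4.17), $V-V_0$ has $K\lesssim|\varepsilon|$.

We have $\int\chi_v(y)\,dv=y$. By Lemma 4.1(3), the measure $Q_{t,x}$ has mean $x+O(|\varepsilon|)$ and variance $t+O(|\varepsilon|)$ in $L^p$. The second difference in $x$ annihilates both leading terms, so
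$$
\Bigl\|\int\zeta'\Bigr\|_p\lesssim|\varepsilon|,\qquad \Bigl\|\iint\zeta''\Bigr\|_p\lesssim\varepsilon^2 .
$$
Thus (4.17) yields $\|\mathsf B\|_2\lesssim\varepsilon^2$. The contribution of $V-V_0$ is $O(M\varepsilon^2+M^2\varepsilon^4)=O(1)$. ∎

### 4.5. Auxiliary results for change of measure and identifiability

**Lemma 4.4.** Let $Z$ solve (4.1) on a bounded time interval. Let $Z'$ be a continuous adapted solution with the same initial value and with $\xi+g$ in place of $\xi$, where $g$ is progressively measurable and $\iint g^2<\infty$ almost surely. Then the law of $Z'$ is absolutely continuous with respect to that of $Z$, and for every $K>0$,
$$
d_{\mathrm{TV}}(\operatorname{Law}Z',\operatorname{Law}Z)\le\mathbb P\Bigl(\iint g^2>K\Bigr)+\frac{\sqrt K}2 .
$$
The same statement holds for the equation with additive noise.

*Proof.* Switch $g$ off when its accumulated squared norm reaches $K$, and call the resulting solution $Z^K$. It coincides with $Z'$ on $\{\iint g^2\le K\}$. By Girsanov's theorem and uniqueness in law, $Z^K$ has the law of $Z$ under an equivalent measure $\mathbb Q$ with $\mathrm{KL}(\mathbb P\,|\,\mathbb Q)\le K/2$. Pinsker's inequality gives the bound, and letting $K\to\infty$ gives absolute continuity. ∎

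**Lemma 4.5.** We have $\gamma(\tau)>0$ for every $\tau>0$.

*Proof.* Put $v=\tau^{-1/2}$, $Y=G/v$, $m=\mathbb E\Lambda(Y)$ and $\rho(y)=e^{-9v^2/2}\cosh(3v^2y)$. For every bounded even function $q$,
$$
\mathbb Eq(3+Y)=\mathbb E[q(Y)\rho(Y)].
$$
On $[-1,1]$, the function $\rho$ increases with $|y|$, and $\rho\le e^{-3v^2/2}<1$.

Suppose first that $v\ge0.8$. The Cauchy–Schwarz inequality gives $\operatorname{Var}\Lambda(Y)\ge\mathbb P(|G|>v)\,\mathbb E\Lambda(Y)^2$. On the other hand, $\operatorname{Var}\Lambda(3+Y)\le e^{-3v^2/2}\,\mathbb E\Lambda(Y)^2$. It therefore suffices to show that $e^{3v^2/2}\,\mathbb P(|G|>v)>1$.

This function of $v$ increases on $[0.8,\infty)$, because the normal hazard rate is at most $v+1/v\le3v$ there. Its value at $v=0.8$ exceeds $2.6\times0.42>1$.

Now suppose that $v<0.8$. Then $m\le v/\sqrt{2\pi}<1/3$. Since $\operatorname{Var}\Lambda(3+Y)\le\mathbb E(\Lambda(3+Y)-m)^2$,
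$$
\gamma(\tau)\ge\int_{-1}^1\Lambda(y)(\Lambda(y)-2m)\,d(y)\,dy,\qquad d(y)=(1-\rho(y))\,p_\tau(y).
$$
On $[-1,1]$, the function $d$ is positive, and both $d$ and $\Lambda$ decrease with $|y|$. Chebyshev's integral inequality for the probability measure $\Lambda(y)\,dy$ gives $\int\Lambda^2d\ge\frac23\int\Lambda d$. Hence
$$
\gamma(\tau)\ge\Bigl(\frac23-2m\Bigr)\int\Lambda d>0.\qquad∎
$$
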